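\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cond}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hX}{\widehat{\Xi}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\op}{o_{\mathbb{P}}}

\title{\bf A short proof of the normal limit of GoF-MSCORE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
GoF-MSCORE, introduced by Jin, Ke, Tang and Wang, is a Goodness-of-Fit (GoF) metric for the degree-corrected mixed-membership model. Their main theorem says that it converges to $N(0,1)$ when the model is correct. We give a short and self-contained proof of both claims of this theorem, based on two ideas. First, a single graph count bounds every term by which the fitted signed triangle count differs from its oracle version, and a parity argument removes the borderline terms. Second, a geometric series writes the empirical eigenvectors directly in terms of the memberships, so the initial spectral step needs no leave-one-out analysis.

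For a given rounding matrix, the proof works under weaker conditions than the original ones. It also avoids an operator-norm bound in the original argument that does not hold as stated.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A GoF metric for a network compares the data with a fitted model. When each node has its own parameters, the fitting error is large, and one expects it to change the null distribution. Jin, Ke, Tang and Wang \cite{JKTW} constructed a metric for which this does not happen. Our question is: what is the simplest reason that the fitting error has no effect?

\subsection{The DCMM model and the signed triangle statistic}

Let $A$ be the adjacency matrix of an undirected network on $n$ nodes, with $A_{ii}=0$. The entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $\Omega_{ij}$. In the Degree-Corrected Mixed-Membership (DCMM) model with a fixed number $K$ of communities,
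\begin{equation}\label{model}
\Omega=XPX',\qquad X=\Theta\Pi .
\end{equation}
Here $\Theta=\diag(\theta_1,\ldots,\theta_n)$ has positive diagonal entries. The rows $\pi_i'$ of $\Pi\in\R^{n\times K}$ are weight vectors, that is, non-negative vectors with sum $1$. The matrix $P\in\R^{K\times K}$ is symmetric and non-negative, with unit diagonal. We write
\[
W=A-\E A,\qquad W_1=A-\Omega=W-\diag(\Omega),\qquad s=\|\theta\|,\qquad t=\|\theta\|_1 .
\]
For $n\times n$ matrices $F_1,F_2,F_3$, define the trilinear form
\[
\tau(F_1,F_2,F_3)=\sum_{i,j,k\ \mathrm{distinct}}F_1(i,j)F_2(j,k)F_3(k,i).
\]
Given an estimate $\hO$, the Self-normalized Cycle Count (SCC) statistic of order $3$ is
\begin{equation}\label{Tn}
T_n(\hO)=\frac{\tau(A-\hO,A-\hO,A-\hO)}{\sqrt{6\,\tau(A,A,A)}} .
\end{equation}
GoF-MSCORE is this statistic for a particular $\hO$, described in Section~\ref{subsec:alg}. It rounds a spectral estimate of $\Pi$ to a matrix $\widehat H$, and then refits the model from $A\widehat H$.

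\subsection{The normal limit: review and our contribution}

The main theorem of \cite{JKTW} is their Theorem 3.2. (Our references to that paper follow its arXiv version.) It makes two claims.
\begin{itemize}
\item If $\widehat H$ equals a well-conditioned non-stochastic matrix with probability tending to $1$, then $T_n(\hO)\to N(0,1)$.
\item Under further conditions, the limit holds for the $\widehat H$ produced by the spectral step.
\end{itemize}

The proof in \cite{JKTW} treats $T_n(\Omega)$ by a martingale central limit theorem. It expands $T_n(\hO)-T_n(\Omega)$ into eleven traces, and controls them through twelve norm bounds that need separate moment calculations. The second claim rests on a leave-one-out eigenvector analysis, with parts of the argument referred to \cite{KW} and \cite{MSCORE}. We know of no other proof. Earlier analyses of fitted signed polygons \cite{JKL,EstK} also proceed term by term. Fu, Hu and Keita \cite{FHK} study a related cubic statistic for general models, but they assume that the cubic term in the fitting error is negligible.

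Our idea is to keep the sum over distinct indices intact. The fitting error is a combination of rank-one matrices, each of degree $0$, $1$ or $2$ in $W$. Every error term is then a random coefficient times a polynomial in $W$. If this polynomial has degree $m$, a comparison of vertices and edges shows that it is $\Op(s^{6-m})$, and that it is smaller by a factor $s$ when $m$ is odd. The coefficients make every term negligible, except possibly those with $m=3$. Since $3$ is odd, these are negligible too. For the second claim, we compare the eigenvectors of $A$ with a data-dependent linear image of $X$. This removes the need to align them with the eigenvectors of $\Omega$.

Several ingredients are borrowed. The three-step plan (oracle limit, plug-in error, exact rounding) and the closed form in Lemma~\ref{lem:closed} are from \cite{JKTW}. The simplex geometry of the spectral step is from \cite{MSCORE}. Signed triangles appear in \cite{BDER}, and Banerjee \cite{Banerjee} used the method of moments for signed cycles. Counting graphs whose edges are all repeated is classical; see \cite{FK}. Neumann series and moment bounds for powers of the noise have been used for eigenvectors in \cite{EKYY,EBW,CTP,MSC}. Our treatment of successive projection adapts the convexity argument of Gillis and Vavasis \cite{GV}. The main new ingredient is Lemma~\ref{lem:count}, together with the expansion that makes it applicable.

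None of these works is needed to check the proofs. Apart from elementary probability and linear algebra, we use three textbook facts:
\begin{itemize}
\item Convergence of all moments to those of $N(0,1)$ implies convergence in law.
\item A symmetric perturbation moves each ordered eigenvalue of a symmetric matrix by at most its norm (Weyl).
\item The spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector (Perron--Frobenius).
\end{itemize}

Section~\ref{sec:recipe} gives a general criterion for the normal limit. Section~\ref{sec:main} applies it to GoF-MSCORE, and Section~\ref{sec:disc} is a brief discussion. The appendices contain all the proofs.

We use $C$ and $c$ for positive constants that do not depend on $n$, and we take $n$ large. For a matrix, $\|\cdot\|$ is the spectral norm, $\|\cdot\|_{\max}$ is the largest absolute entry, and $\kappa(\cdot)$ is the condition number. For vectors and matrices, $O(\cdot)$ refers to the norm.

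\section{A general recipe for plug-in statistics}\label{sec:recipe}

In this section we only assume that
\begin{equation}\label{basic}
\|P\|_{\max}\le C,\qquad \theta_{\max}\to0,\qquad s\to\infty .
\end{equation}
In particular, $\Omega_{ij}\le C\theta_i\theta_j$, and $t\ge s^2\ge1$ for large $n$. The results are proved in Appendix~\ref{app:A}.

\subsection{The oracle case}

\begin{lemma}[Oracle limit]\label{lem:oracle}
Under \eqref{basic}, $T_n(\Omega)\to N(0,1)$ in law, and $\tau(A,A,A)\ge cs^6$ with probability $1-o(1)$.
\end{lemma}

So it is enough to show that replacing $\Omega$ by $\hO$ changes the numerator of \eqref{Tn} by $\op(s^3)$.

\subsection{One bound for all the error terms}

\begin{definition}
A \emph{signal vector} is a non-stochastic $x\in\R^n$ with $|x_i|\le C\theta_i$ for all $i$. A \emph{noise vector} is a vector $Wq$, where $q$ is non-stochastic and $|q_i|\le C/t$ for all $i$. An \emph{atom} is either $W$ or a matrix $z\tilde z'$, where each of $z$ and $\tilde z$ is a signal vector or a noise vector. The \emph{degree} of an atom is the number of factors $W$ in it.
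\end{definition}

Thus $W$ has degree $1$, and $z\tilde z'$ has degree $0$, $1$ or $2$.

\begin{lemma}[Counting lemma]\label{lem:count}
Assume \eqref{basic}. Let $F_1,F_2,F_3$ be atoms, not all equal to $W$, whose degrees add up to $m$. Then
\[
\E\,\tau(F_1,F_2,F_3)^2\le
\begin{cases}
Cs^{2(6-m)}, & m\text{ even},\\
Cs^{2(5-m)}, & m\text{ odd}.
\end{cases}
\]
\end{lemma}

\begin{thm}[Plug-in criterion]\label{thm:recipe}
Assume \eqref{basic}. Fix a list of boundedly many atoms $F_\alpha=z_\alpha\tilde z_\alpha'$. Suppose that $\hO-\Omega=\sum_\alpha c_\alpha F_\alpha$ with probability $1-o(1)$, where
\[
c_\alpha=\begin{cases}
\op(1/s), & \text{if $F_\alpha$ has degree }0,\\
\Op(1), & \text{if $F_\alpha$ has degree }1,\\
\op(s), & \text{if $F_\alpha$ has degree }2.
\end{cases}
\]
Then $T_n(\hO)\to N(0,1)$ in law.
\end{thm}

The coefficients $c_\alpha$ may depend on $A$ in any way. This lets us handle the inverse of a random $K\times K$ matrix without expanding it.

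\section{GoF-MSCORE under the DCMM model}\label{sec:main}

\subsection{The algorithm and its closed form}\label{subsec:alg}

We recall the algorithm of \cite{JKTW}. As in their theory, vertex hunting is done by successive projection (SP) \cite{SP}. At each stage, SP projects the data points onto the orthogonal complement of the points already selected, and selects the data point with the longest projection. For data in $\R^{K-1}$, this is done $K-2$ times. The projections then lie on a line, and the two data points with extreme projections are the last two vertices.

\begin{enumerate}
\item {\it (MSCORE \cite{MSCORE})}. Let $\hL=\diag(\hat\lambda_1,\ldots,\hat\lambda_K)$ hold the $K$ eigenvalues of $A$ that are largest in magnitude, in decreasing order of magnitude. Let $\hX=[\hat\xi_1,\ldots,\hat\xi_K]$ hold orthonormal eigenvectors, with $\hat\xi_1\ge0$. Define $\hat r_i\in\R^{K-1}$ by $(1,\hat r_i')=e_i'\hX/\hat\xi_1(i)$. Apply SP to get $\hat v_1,\ldots,\hat v_K$, and let $\widehat V$ have rows $(1,\hat v_k')$. Put
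\[
\hat w_i'=(1,\hat r_i')\widehat V^{-1},\qquad \hat b(k)=(\widehat V\hL\widehat V')_{kk}^{-1/2}.
\]
Let $\hat\pi_i^{\rm MS}$ be the weight vector with entries proportional to $\max\{\hat w_i(k)/\hat b(k),0\}$.

\item {\it (Net-rounding)}. Let the $i$th row of $\widehat H$ be $e_k'$, where $k$ is the position of the (first) largest entry of $\hat\pi_i^{\rm MS}$.

\item {\it (Refitting)}. Let $d_i$ be the degree of node $i$, and let $\tilde r_i'=e_i'A\widehat H/d_i$. SP selects $K$ of these vectors as the rows of $\widetilde V$, which is replaced by $I_K$ if it is singular. Put
\[
\tilde w_i'=\tilde r_i'\widetilde V^{-1},\qquad \widetilde Z=\widetilde V(\widehat H'A\widehat H)^{-1}\widetilde V'.
\]
Let $D$ be diagonal with $D_{kk}=|\widetilde Z_{kk}|^{-1/2}$, or $D_{kk}=1$ if $\widetilde Z_{kk}=0$. With a nonzero normalizing scalar $\gamma_i$ (for example $\|D^{-1}\tilde w_i\|_1$), put
\[
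\hat\pi_i=D^{-1}\tilde w_i/\gamma_i,\qquad \hat\theta_i=d_i/(\hat\pi_i'D\one_K),\qquad \widehat P=D\widetilde ZD .
\]
Output $T_n(\hO)$, where $\hO=\widehat\Theta\widehat\Pi\widehat P\widehat\Pi'\widehat\Theta$.
\end{enumerate}

The \emph{generic} algorithm runs Step 3 alone, for any $\widehat H\in\R^{n\times K}$ whose rows are weight vectors. Its output is written $T_n(\hO;\widehat H)$.

\medskip
{\bf Remark 1} {\it (Conventions)}. Algorithm 1 of \cite{JKTW} prints the denominator of $\hat\theta_i$ as the $\ell^1$-norm of $D\hat\pi_i$. The matrix form in their Section E.3, which is the estimator they analyze, uses the sum of the entries, and we do the same. The two agree when $\tilde w_i\ge0$. Otherwise, absolute values would divide row and column $i$ of $\hO$ by $\|\tilde w_i\|_1$, and we make no claim about that variant. An isolated node is left out of vertex hunting and gets $\hat\theta_i=0$. The proofs show that the other ways for the statistic to be undefined have probability $o(1)$.

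\begin{lemma}[Closed form]\label{lem:closed}
If $\widehat H'A\widehat H$ is invertible, then $\hO=A\widehat H(\widehat H'A\widehat H)^{-1}\widehat H'A$.
\end{lemma}

\subsection{Asymptotic normality}

Let $G=s^{-2}X'X$. Let $\lambda_1,\ldots,\lambda_K$ be the eigenvalues of $PG$ in decreasing order of magnitude, and let $\mu_1$ be a right eigenvector for $\lambda_1$. Let $g_i$ be the difference between the two largest entries of $\pi_i$. Let $\Pi_0$ be the result of applying Step 2 to $\Pi$, and put $\delta_n=\theta_{\min}s/(\theta_{\max}\sqrt{\theta_{\max}t})$. The following are Conditions 3.1 and 3.2 of \cite{JKTW}.

\begin{cond}\label{cond1}
For constants $c_1,c_2,c_3>0$ and a sequence $\beta_n\in(0,1]$:
\begin{itemize}
\item[(a)] $\|P\|_{\max}\le c_1$, $\|G^{-1}\|\le c_1$, $\theta_{\max}\sqrt{\log n}\le c_3$, and $\|\theta\|_5^5\,t\,s^{-6}\log n\to0$.
\item[(b)] $|\lambda_K|\ge c_2\beta_n$ and $\beta_ns/\sqrt{\log n}\to\infty$.
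\end{itemize}
\end{cond}

\begin{cond}\label{cond2}
For a constant $c_4\in(0,1)$:
\begin{itemize}
\item[(a)] For every $k$, some node has $\pi_i=e_k$.
\item[(b)] $|\lambda_2|\le(1-c_4)\lambda_1$, and $\mu_1$ is positive with $\min_k\mu_1(k)\ge c_4\max_k\mu_1(k)$.
\item[(c)] $\delta_n\beta_ns/\log n\to\infty$.
\item[(d)] $\kappa(X'\Pi_0)\le1/c_4$.
\item[(e)] $g_i\ge(\delta_n\beta_ns)^{-1}\log n$ for all $i$.
\end{itemize}
\end{cond}

The first theorem concerns Steps 1--2. It is Theorem 3.1 of \cite{JKTW}, and we prove it in Appendix~\ref{app:C}.

\begin{thm}[Exact rounding]\label{thm:round}
Assume Conditions \ref{cond1} and \ref{cond2}. With probability $1-O(n^{-3})$, up to a relabeling of the communities,
\[
\max_i\|\hat\pi_i^{\rm MS}-\pi_i\|_1\le C(\delta_n\beta_ns)^{-1}\sqrt{\log n}\qquad\text{and}\qquad \widehat H=\Pi_0 .
\]
\end{thm}

The second is the main theorem, which we prove in Appendix~\ref{app:B}.

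\begin{thm}[Normal limit of GoF-MSCORE]\label{thm:main}
Fix $K\ge1$ and consider the model \eqref{model} under Condition~\ref{cond1}.
\begin{itemize}
\item[(i)] Suppose $\mathbb P(\widehat H\ne H)\to0$ for a non-stochastic $H$ with $\kappa(X'H)\le C$. Then $T_n(\hO;\widehat H)\to N(0,1)$ in law.
\item[(ii)] If Condition~\ref{cond2} holds as well, then the output of Steps 1--3 converges in law to $N(0,1)$.
\end{itemize}
In (i), Condition~\ref{cond1} can be weakened to
\begin{equation}\label{weak}
\|P\|_{\max}\le C,\qquad \theta_{\max}\to0,\qquad \|P^{-1}\|=o(s).
\end{equation}
\end{thm}

Parts (i) and (ii) are Theorem 3.2 of \cite{JKTW}. The last statement shows that (i) needs neither the logarithmic factors nor the condition on $\|\theta\|_5$.

\medskip
{\bf Remark 2} {\it (Why parity is needed)}. One might hope to bound the cubic error term by $C\|\hO-\Omega\|^3$. This is the route taken in \cite{JKTW}, whose Lemma E.2(a) asserts that $\|\hO-\Omega\|=\op(s)$. The assertion fails already for $K=1$, $\theta_i=n^{-1/4}$ and $H=\one_n$, where Condition~\ref{cond1} holds. There $\hO\one_n=A\one_n$ by Lemma~\ref{lem:closed}, so
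\[
\|\hO-\Omega\|^2\ge n^{-1}\|W_1\one_n\|^2=n^{-1}\sum_i(d_i-s^2)^2=(1+\op(1))\,s^2 ,
\]
where the last step is Chebyshev's inequality. The norm bound therefore cannot give $\op(s^3)$. The missing cancellation is supplied by the odd case of Lemma~\ref{lem:count}.

\section{Discussion}\label{sec:disc}

The fitting error leaves the limit unchanged because its leading part is linear in $W$. The leading error terms are then cubic in $W$, and three edges cannot be grouped into pairs. This reasoning is specific to cycles of odd length, and it does not settle the case of quadrilaterals. Theorem~\ref{thm:recipe} does not refer to a particular estimator, so it may be useful for other fits. We have not treated the metrics that \cite{JKTW} designs for the three submodels of DCMM, or their results on power.

\appendix

\section{Analysis of the SCC statistic}\label{app:A}

Since $|W_{ij}|\le1$ and $\theta_{\max}\le1$, we have
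\begin{equation}\label{facts}
|\E W_{ij}^r|\le\Omega_{ij}\le C\theta_i\theta_j\quad(r\ge2),\qquad \sum_i\theta_i^h\le s^2\quad(h\ge2).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:oracle}}

For a triangle $I$ on the $n$ nodes, let $W_I$, $A_I$ and $\Omega_I$ be the products of the corresponding entries over its three edges. Put $S=\sum_IW_I$ and $N=\sum_IA_I$. Then $\tau(A,A,A)=6N$ and $T_n(\Omega)=S/\sqrt N$.

Consider tuples of a fixed number of triangles whose union has $v$ vertices. Each vertex of the union has degree at least $2$, and there are boundedly many overlap patterns. By \eqref{facts},
\begin{equation}\label{union}
\sum_{\text{such tuples}}\ \prod_{\{i,j\}\text{ in the union}}\Omega_{ij}\le Cs^{2v}.
\end{equation}

We first study $N$. Since $\|\pi_i\|^2\ge1/K$, some $k$ has $\sum_iX_{ik}^2\ge s^2/K^2$. Also $\Omega_{ij}\ge X_{ik}X_{jk}$. Hence $6\E N\ge s^6/K^6-3s^4$, and with \eqref{union} we get $\E N\asymp s^6$. The variables $A_I$ and $A_{I'}$ are independent unless $I$ and $I'$ share an edge, in which case $v\le4$. So $\mathrm{Var}(N)\le Cs^8$ and $N/\E N\to1$ in probability. Moreover,
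\[
\sigma^2:=\sum_I\E W_I^2=(1+o(1))\E N,
\]
because $\max_{i,j}\Omega_{ij}\to0$. It remains to show that $S/\sigma\to N(0,1)$.

Fix $p\ge1$ and expand $\E S^p=\sum\E[W_{I_1}\cdots W_{I_p}]$. A term vanishes unless every edge of the union is used at least twice. If the union has $e$ edges, this gives $v\le e\le3p/2$. By \eqref{facts} and \eqref{union}, the terms with $v<3p/2$ contribute $O(s^{3p-1})$.

If $v=3p/2$, then every vertex has degree $2$ and every edge is used exactly twice. So $p$ is even, and the tuple consists of $p/2$ vertex-disjoint triangles, each occurring twice. These terms contribute
\[
(p-1)!!\sum_{I_1,\ldots,I_{p/2}\ \text{disjoint}}\ \prod_{r=1}^{p/2}\E W_{I_r}^2=(p-1)!!\,\sigma^p+O(s^{3p-2}),
\]
since tuples that are not disjoint have at most $3p/2-1$ vertices. As $\sigma\asymp s^3$, every moment of $S/\sigma$ tends to that of $N(0,1)$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

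{\it The diagram}. We draw $\tau(F_1,F_2,F_3)$ as a graph with three \emph{corners}, one for each of $i,j,k$. Each corner occurs in two of the atoms, and each occurrence attaches one object to it:
\begin{itemize}
\item An atom $W$ gives a \emph{side}, an edge joining its two corners.
\item A signal vector gives a \emph{mark} on the corner.
\item A noise vector, $(Wq)_i=\sum_lW_{il}q_l$, gives a \emph{leg}, an edge from the corner to a new vertex $l$.
\end{itemize}
Let there be $a$ sides and $b$ legs, so that $m=a+b$. Since $a\le2$, the diagram has $3-a$ connected components.

The square $\tau^2$ is a sum over labelings of two copies of the diagram by $\{1,\ldots,n\}$, in which the three corners of each copy get distinct labels. We group the labelings according to which vertices have equal labels. There are boundedly many groups, so it suffices to bound one.

Let $\Gamma$ be the graph obtained by merging vertices with equal labels and then merging parallel edges. The expectation vanishes unless $\Gamma$ has no loop and each edge of $\Gamma$ is covered at least twice by the sides and legs. Assume this, and let $\Gamma$ have $v$ vertices, $e$ edges and $\nu$ components.

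For a vertex $u$ of $\Gamma$, let $h(u)$ be its degree plus its number of marks. A vertex of degree $0$ has at least two marks. So either $h(u)\ge2$, or $u$ has degree $1$ and no mark. In the second case we call $u$ a \emph{leaf}. Let $\ell$ be the number of leaves. Each of the $2b$ legs carries a factor $|q_l|\le C/t$. By \eqref{facts}, the group contributes at most
\begin{equation}\label{group}
Ct^{-2b}\prod_{u}\sum_i\theta_i^{h(u)}\le Ct^{\ell-2b}s^{2(v-\ell)} .
\end{equation}

{\it The leaves}. We claim that $\ell\le2b$. It suffices to show that, for each edge $f$ of $\Gamma$, the number of legs covering $f$ is at least the number of its endpoints that are leaves. This is clear if $f$ is covered only by legs, since there are then at least two.

Otherwise $f$ is covered by a side, with corners $p$ and $p'$. Suppose $p$ lies in a leaf. The second object attached to $p$ is not a mark. It is not a side either, since that side would lead to the third corner, whose label differs from that of $p'$. So it is a leg, and this leg covers $f$, the only edge at the leaf. The same holds for $p'$, and legs at different corners are different. This proves the claim.

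{\it The count}. Since $\ell\le 2b$ and $t\ge s^2$, the bound \eqref{group} is at most $Cs^{2(v-2b)}$. Every graph satisfies $v\le e+\nu$. Here $e\le m$ and $\nu\le2(3-a)$, so
\[
v-2b\le m+6-2a-2b=6-m .
\]
Suppose equality holds. Then $\nu=2(3-a)$, so the two copies share no label. Also $e=m$, so each edge of $\Gamma$ is covered exactly twice. The $m$ edges of one copy are then grouped into pairs, and $m$ is even. Hence $v-2b\le5-m$ when $m$ is odd. \qed

\subsection{Proof of Theorem~\ref{thm:recipe}}

Off the diagonal, $A-\hO$ equals $W-\sum_\alpha c_\alpha F_\alpha$, and $\tau$ ignores diagonal entries. By trilinearity, the numerator of $T_n(\hO)$ is $\tau(W,W,W)$ plus boundedly many terms
\[
\pm\, c^{(1)}c^{(2)}c^{(3)}\,\tau(F^{(1)},F^{(2)},F^{(3)}),
\]
where the atoms $F^{(r)}$ are not all $W$, and $W$ has coefficient $1$. An atom of degree $j$ has coefficient $\Op(s^{j-1})$, and $\op(s^{j-1})$ if $j\ne1$. Let $m$ be the total degree, and apply Lemma~\ref{lem:count} with Markov's inequality.
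\begin{itemize}
\item If some atom has degree other than $1$, the term is $\op(s^{m-3})\,\Op(s^{6-m})=\op(s^3)$.
\item If all three have degree $1$, then $m=3$ is odd, and the term is $\Op(1)\,\Op(s^2)=\op(s^3)$.
\end{itemize}
The theorem follows from Lemma~\ref{lem:oracle}. \qed

\section{Analysis of the refitting step}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:closed}}

Since $\widehat H\one_K=\one_n$, each $\tilde r_i$ has sum $1$. So $\widetilde V\one_K=\one_K$, and $\tilde w_i'\one_K=1$. It follows that $\hat\theta_i=d_i\gamma_i$ and
\[
\hat\theta_i\hat\pi_i'D=d_i\tilde w_i'=e_i'A\widehat H\widetilde V^{-1}.
\]
For an isolated node, the first and last expressions are both zero. Therefore
\[
\hO=(A\widehat H\widetilde V^{-1})\,\widetilde Z\,(A\widehat H\widetilde V^{-1})'=A\widehat H(\widehat H'A\widehat H)^{-1}\widehat H'A.\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

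We first compare the conditions. We have $\|G\|\le\tr(G)\le1$, and the symmetric matrix $G^{1/2}PG^{1/2}$ has eigenvalues $\lambda_k$. Under Condition~\ref{cond1},
\[
\|P^{-1}\|=\|G^{1/2}(G^{1/2}PG^{1/2})^{-1}G^{1/2}\|\le1/|\lambda_K|=o(s),
\]
so \eqref{weak} holds. In turn, \eqref{weak} implies \eqref{basic}, because $\|P^{-1}\|\ge1/\|P\|\ge c$.

We now prove (i) under \eqref{weak}. We may take $\widehat H=H$. The entries of $X'H$ add up to $t$, so $\|X'H\|\ge t/K$ and $\|(X'H)^{-1}\|\le C/t$. Define
\[
Q=H(X'H)^{-1},\qquad Z=Q'W_1Q,\qquad M=Q'AQ,\qquad Y=AQ-XM .
\]
Then $\|Q\|_{\max}\le C/t$ and $X'Q=I_K$. Hence $M=P+Z$ and
\begin{equation}\label{Y}
Y=WQ-\diag(\Omega)Q-XZ .
\end{equation}

Each entry of $Q'WQ$ has mean $0$ and variance at most $Ct^{-4}\sum_{i,j}\Omega_{ij}\le C/t^2$. Each entry of $Q'\diag(\Omega)Q$ is $O(s^2/t^2)=O(1/t)$. So $\|Z\|=\Op(1/t)$ and $\|Z\|\|P^{-1}\|=\op(1)$. With probability $1-o(1)$, the matrices $M$ and $H'AH$ are therefore invertible, and $\|M^{-1}\|\le2\|P^{-1}\|=o(s)$.

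By Lemma~\ref{lem:closed}, $\hO=AQM^{-1}Q'A=(XM+Y)M^{-1}(XM+Y)'$. That is,
\begin{equation}\label{expand}
\hO-\Omega=XZX'+XY'+YX'+YM^{-1}Y' .
\end{equation}
The columns of $X$ and of $t\,\diag(\Omega)Q$ are signal vectors, and the columns of $WQ$ are noise vectors. By \eqref{Y}, each column of $Y$ is a noise vector plus a combination of signal vectors with coefficients $\Op(1/t)$. So \eqref{expand} is a combination of boundedly many atoms, with the following coefficients:
\begin{center}
\begin{tabular}{l|ccc}
degree & $0$ & $1$ & $2$\\ \hline
coefficient & $\Op(1/t+s/t^2)$ & $\Op(1+s/t)$ & $\op(s)$
\end{tabular}
\end{center}
Since $t\ge s^2$, Theorem~\ref{thm:recipe} applies, and (i) follows.

For (ii), Lemma~\ref{lem:closed} shows that $\hO$ does not change when the columns of $\widehat H$ are permuted. By Theorem~\ref{thm:round} and Condition~\ref{cond2}(d), we can apply (i) with $H=\Pi_0$. \qed

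\section{Analysis of MSCORE and net-rounding}\label{app:C}

Theorem~\ref{thm:round} is trivial for $K=1$. We take $K\ge2$ and assume Conditions \ref{cond1} and \ref{cond2}. Put $d_*=c_1\theta_{\max}t$. Every row sum of $\Omega$ is at most $d_*$, and $d_*\ge s^2\gg\log n$.

\subsection{Powers of the noise matrix}

\begin{lemma}\label{lem:power}
There is $\rho\asymp\sqrt{d_*\log n}$ such that, with probability $1-O(n^{-3})$,
\[
\|W_1\|\le\rho\qquad\text{and}\qquad\|W_1^jX\|_{\max}\le\rho^j\theta_{\max}\quad\text{for all }j\ge1 .
\]
\end{lemma}

\begin{proof}
Let $L=\lceil\log n\rceil$ and $L\le m<2L$. Consider families of walks that all start at a given node and have prescribed lengths adding up to $2m$. A step may stay at the current node. The weight of a family is the absolute expectation of the product of the entries of $W_1$ along its steps. We bound the total weight.

List the steps walk by walk, and call a step \emph{fresh} if it reaches a node not seen before. Fresh steps use distinct edges, and the weight is zero unless each of these edges is used at least twice. So we may assume that there are $v\le m$ fresh steps. Since $\|W_1\|_{\max}\le1$, the weight is at most the product of the $\Omega_{ij}$ over the fresh steps.

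There are at most $4^m$ choices for the positions of the fresh steps. Summing over the destination of a fresh step gives a factor of at most $d_*$. Any other step has at most $m+1\le2L\le d_*$ destinations. The total weight is thus at most
\[
4^m\max_{v\le m}d_*^v(2L)^{2m-v}=\rho_0^{2m},\qquad\text{where }\rho_0=\sqrt{8d_*L}.
\]

Taking one walk gives $\E\|W_1\|^{2L}\le\E\,\tr(W_1^{2L})\le n\rho_0^{2L}$. For $j\le L$, taking $2p$ walks of length $j$, with $p=\lceil L/j\rceil$, gives $\E[(W_1^jX)_{ik}^{2p}]\le(\rho_0^j\theta_{\max})^{2p}$. By Markov's inequality and a union bound, with probability at least $1-(n+nKL)e^{-6L}$,
\[
\|W_1\|\le e^3\rho_0,\qquad\|W_1^jX\|_{\max}\le(e^3\rho_0)^j\theta_{\max}\quad(j\le L).
\]
For $j>L$, use $\|W_1^jX\|_{\max}\le\|W_1\|^j\sqrt n\,\theta_{\max}$ and $\sqrt n\le2^j$. The lemma holds with $\rho=2e^3\rho_0$.
\end{proof}

The rest of the argument is deterministic on this event, and all bounds are uniform in $i$. Put
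\[
\eta=\frac{\rho}{\beta_ns^2},\qquad \zeta=\frac{\theta_{\max}}{\theta_{\min}}\,\eta\asymp\frac{\sqrt{\log n}}{\delta_n\beta_ns}.
\]
By Condition~\ref{cond2}(c), $\eta\le\zeta\to0$.

\subsection{The empirical eigenvectors}

\begin{lemma}\label{lem:eig}
We have $\|\hL\|\le Cs^2$. There is a matrix $B\in\R^{K\times K}$, with first column $b$, such that:
\begin{itemize}
\item[(a)] the singular values of $B$ and the entries of $b$ lie in $[c/s,C/s]$;
\item[(b)] $e_i'\hX=\theta_i\,[\pi_i'B+O(\zeta/s)]$;
\item[(c)] $B\hL B'=P+O(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The singular values of $X$ are of order $s$, since $\|G\|\le1$ and $\|G^{-1}\|\le c_1$. The nonzero eigenvalues of $\Omega$ are $s^2\lambda_k$. Here $\lambda_1\asymp1$, because $\lambda_1\le\|P\|$ and $K\lambda_1\ge\tr(PG)\ge\tr(G)\ge c$. By Weyl's inequality, $c\beta_ns^2\le|\hat\lambda_k|\le Cs^2$ for $k\le K$.

Define $B=PX'\hX\hL^{-1}$. The equation $A\hX=\hX\hL$ becomes
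\begin{equation}\label{fixed}
\hX=XB+W_1\hX\hL^{-1}.
\end{equation}
Hence $XB=\hX+O(\eta)$. The singular values of $XB$ tend to $1$, so those of $B$ are of order $1/s$.

The unit leading eigenvector of $\Omega$ is $\xi_1=X\mu$, where $\mu=\mu_1/\|X\mu_1\|$. By Condition~\ref{cond2}(b), the entries of $\mu$ are positive and of order $1/s$. By the same condition and Weyl's inequality, $\hat\lambda_1$ is at distance at least $cs^2$ from every eigenvalue of $\Omega$ other than $s^2\lambda_1$. Since $\|(\Omega-\hat\lambda_1I_n)\hat\xi_1\|\le\rho$, the part of $\hat\xi_1$ orthogonal to $\xi_1$ is $O(\rho/s^2)$. Both vectors are non-negative, so $\hat\xi_1=\xi_1+o(1)$. Then $X(b-\mu)=o(1)$, and $b=\mu+o(1/s)$. This proves (a).

Iterating \eqref{fixed} gives the convergent series $\hX-XB=\sum_{j\ge1}W_1^jXB\hL^{-j}$. By Lemma~\ref{lem:power}, its $i$th row has norm at most
\[
C\,\frac{\theta_{\max}}{s}\sum_{j\ge1}(C\eta)^j\le C\zeta\,\frac{\theta_i}{s},
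\]
which proves (b). Finally, $(XB)'\hX=I_K+O(\eta)$ and $\kappa(B)\le C$, so
\[
B\hL B'=PX'\hX B'=P(B')^{-1}\bigl[(XB)'\hX\bigr]B'=P+O(\eta).\qedhere
\]
\end{proof}

\subsection{Successive projection}

\begin{lemma}\label{lem:SP}
Let $V\in\R^{K\times K}$ have rows $(1,v_k')$ and singular values in $[c,C]$. Suppose that $\hat r_i=\sum_kw_i(k)v_k+O(\zeta)$, where the $w_i$ are weight vectors and include $e_1,\ldots,e_K$. Suppose also that $\sum_k\bar w(k)v_k=O(\zeta)$ for a weight vector $\bar w$ whose entries are at least $c$. Then, after relabeling, SP returns $\hat v_k=v_k+O(\zeta)$ for all $k$.
\end{lemma}

\begin{proof}
We first show that any $K-1$ of the $v_k$ form a matrix with smallest singular value at least $c$. Let $z\in\R^K$ be a unit vector with a zero entry, and put $\tilde z=z-(\one_K'z)\bar w$. Looking at that entry gives $|\one_K'z|\le C\|\tilde z\|$, and so $\|\tilde z\|\ge c$. Since $\one_K'\tilde z=0$,
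\[
\Bigl\|\sum_kz_kv_k\Bigr\|=\|V'\tilde z\|+O(\zeta)\ge c .
\]

Now suppose that the first $j\le K-2$ selections satisfy $\hat v_k=v_k+O(\zeta)$. Let $u_k$ be the projection of $v_k$ onto the orthogonal complement of $\hat v_1,\ldots,\hat v_j$. Then $u_k=O(\zeta)$ for $k\le j$. The singular value bound survives $O(\zeta)$ perturbations. It gives $\|u_k\|\ge c$ for $k>j$ and, if $j\le K-3$, also $\|u_k-u_l\|\ge c$ for $j<k<l$.

Suppose $j\le K-3$. Let $w$ be the weight vector of the next selected point, and put $u_*=\max_k\|u_k\|$. Comparing with the data points whose weights are $e_1,\ldots,e_K$, we get
\[
C\zeta\ge u_*^2-\Bigl\|\sum_kw(k)u_k\Bigr\|^2=\sum_kw(k)\bigl(u_*^2-\|u_k\|^2\bigr)+\sum_{k<l}w(k)w(l)\|u_k-u_l\|^2 .
\]
All terms on the right are non-negative. So $w(k)=O(\zeta)$ for $k\le j$, and $w(k)w(l)=O(\zeta)$ for $j<k<l$. The largest entry of $w$ is at least $1/K$, so $w=e_k+O(\zeta)$ for some $k>j$. Relabeling this $k$ as $j+1$ completes the induction step.

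Suppose $j=K-2$, and view the $u_k$ as real numbers. Since $\sum_k\bar w(k)u_k=O(\zeta)$, the numbers $u_{K-1}$ and $u_K$ have opposite signs, say $u_{K-1}\ge c$ and $u_K\le-c$. The weight vector $w$ of the rightmost point satisfies $\sum_kw(k)(u_{K-1}-u_k)\le C\zeta$. Hence $w=e_{K-1}+O(\zeta)$. In the same way, the leftmost point has weight vector $e_K+O(\zeta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Take $B$ and $b$ from Lemma~\ref{lem:eig}. Put $V=\diag(b)^{-1}B$ and $w_i(k)=\pi_i(k)b(k)/(\pi_i'b)$. Then $V$ has rows of the form $(1,v_k')$ and singular values in $[c,C]$. By Condition~\ref{cond2}(a), the weight vectors $w_i$ include $e_1,\ldots,e_K$. By Lemma~\ref{lem:eig}(a)--(b), $\hat\xi_1(i)\asymp\theta_i/s$ and
\[
(1,\hat r_i')=\pi_i'B/(\pi_i'b)+O(\zeta)=w_i'V+O(\zeta).
\]
Put $\bar w=\sum_i\hat\xi_1(i)^2w_i$, which is a weight vector. Orthogonality of the eigenvectors gives $\sum_i\hat\xi_1(i)^2\hat r_i=0$, so $\sum_k\bar w(k)v_k=O(\zeta)$. Also $\bar w(k)\ge cs^{-2}\sum_i\theta_i^2\pi_i(k)\ge cG_{kk}\ge c$.

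Lemma~\ref{lem:SP} now gives $\widehat V=V+O(\zeta)$ after relabeling, and hence $\hat w_i=w_i+O(\zeta)$. By Lemma~\ref{lem:eig}(c) and $P_{kk}=1$,
\[
\hat b(k)^{-2}=(V\hL V')_{kk}+O(\zeta s^2)=b(k)^{-2}\,[1+O(\zeta)].
\]
Therefore $(\pi_i'b)\,\hat w_i(k)/\hat b(k)=\pi_i(k)+O(\zeta)$. Taking positive parts and normalizing gives $\hat\pi_i^{\rm MS}=\pi_i+O(\zeta)$, which is the first claim. By Condition~\ref{cond2}(e), $g_i\ge c\zeta\sqrt{\log n}\gg\zeta$. So $\hat\pi_i^{\rm MS}$ and $\pi_i$ have their largest entry in the same position, and $\widehat H=\Pi_0$. \qed

\end{document}
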